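\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\vO}{\mathcal{O}}
\newcommand{\vp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nrd}{Nrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Delocalization of Hecke eigenforms in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a non-zero automorphic form on a totally definite quaternion algebra, with coefficients in any field, which is an eigenvector of one Hecke operator $T_{\vp}$. We show that $f$ is non-zero on a positive proportion of the class set, uniformly in the level, in two cases. In the first, the weight is two and the eigenvalue is not zero. In the second, $\vp$ divides the characteristic, the eigenvalue is arbitrary, and the weight is any Serre weight which is neither a character nor a twist of Steinberg. Neither restriction can be dropped. The proof shows that the support of $f$ branches in the Bruhat--Tits tree faster than the Ramanujan bound allows for a sparse set.
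\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of the Main Result}
Let $B$ be a totally definite quaternion algebra over a totally real field $F$. Write $\A_f$ for the finite adeles of $F$ and $B_f=B\otimes_F\A_f$. To a compact open subgroup $U\subset B_f^{\times}$ we attach the finite set
$$X_U=B^{\times}\backslash B_f^{\times}/\A_f^{\times}U,$$
with the probability measure $\mu$ induced by Haar measure, and the index
$$h(U)=[\A_f^{\times}:F_+^{\times}(\A_f^{\times})^2\Nrd(U)].$$
For levels of type $\Gamma_0$ or $\Gamma_1$ this index depends only on $F$, and it equals $1$ if $F=\Q$.

How small can the support of a Hecke eigenform be when the level grows? Over $\C$ this is a weak form of the sup-norm problem. Over a finite field it asks how many values of an integral eigenform can be divisible by a given prime. We answer the question up to a constant factor, apart from certain degenerate local types. Weights and the operator $T_{\vp}$ are recalled in Section \ref{Weights}. The trivial weight corresponds to modular forms of parallel weight two.

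\begin{theorem}\label{Main}
For each prime power $q$ there is an effective constant $c(q)>0$ with the following property. Let $\vp$ be a prime of $F$ of norm $q$ at which $B$ is split and $U$ is maximal. Let $f\neq 0$ be a form of level $U$ with coefficients in a field $E$, and suppose that $T_{\vp}f=\lambda f$. Assume one of the following:
\begin{itemize}
\item[(1)] the weight is trivial and $\lambda\neq0$;
\item[(2)] $E$ has the residue characteristic of $\vp$, and the weight is a Serre weight of dimension different from $1$ and $q$.
\end{itemize}
Then
$$\mu(\supp f)\geq c(q)/h(U).$$
The conclusion persists if the eigenvalue equation is weakened to $\mu(\supp(T_{\vp}f-\lambda f))\leq c(q)\mu(\supp f)$.
\end{theorem}

For a prime $N$, let $X_N$ be the set of supersingular elliptic curves in characteristic $N$. It is the set $X_U$ for a maximal order in the quaternion algebra over $\Q$ ramified at $N$ and $\infty$, and each of its points has measure at most $12/(N-1)$. An elliptic curve over $\Q$ of conductor $N$ determines a Hecke eigenfunction $X_N\to\Z$ with coprime values. Reducing it modulo $\ell$ and applying case (1) to $T_2$, we obtain

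\begin{corollary}\label{Elliptic}
There is an absolute constant $c>0$ such that, for every elliptic curve over $\Q$ of prime conductor $N$ with $a_2=\pm1$ and for every prime $\ell$, at least $cN$ values of this eigenfunction are prime to $\ell$.
\end{corollary}

The constant $c(q)$ is small. In most weights one can do much better.

\begin{theorem}\label{Explicit}
Let $F=\Q$ and $h(U)=1$. Let $f\neq0$ be an eigenvector of $T_p$ in characteristic $p$, of weight $\Sym^k$ with $1\leq k\leq p-2$. Then
$$\mu(\supp f)\geq\max\left(\frac{\min(k+2,\,p+1-k)-3p^{2/3}}{p+1},\ \frac{(k+1)(p+1-k-2\sqrt p)-3p+1}{(p+1)(p+k+2)}\right).$$
\end{theorem}

Thus for $k\sim p/2$ the support has measure at least $1/2-o(1)$ as $p\to\infty$, whatever the level.

In weight two, Theorem \ref{Main} says nothing about a form whose eigenvalues vanish at all small primes. Our last result covers these forms too, at the cost of a logarithmic factor and a sparse set of levels. Let $\delta(N)$ be the minimum of $\mu(\supp f)$ over all fields $E$ and all non-zero $f:X_N\to E$ which are eigenvectors of $T_r$ for every prime $r\neq N$.

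\begin{theorem}\label{All}
There is an absolute constant $C$ such that for every $A\geq2$,
$$\#\{N\leq X \text{ prime}:\ \delta(N)\leq(\log X)^{-A}\}\ll_A X^{C/A}.$$
If the Riemann hypothesis holds for the symmetric square $L$-functions of the newforms of weight two and level $N$, then $\delta(N)\gg_{\epsilon}(\log N)^{-2-\epsilon}$.
\end{theorem}

\begin{remark}
Over $\C$, Brooks and Lindenstrauss \cite{BrL} proved that on a regular graph of logarithmic girth, a set carrying a fixed share of the mass of an eigenvector has at least a small power of the total size. This was sharpened by Ganguly and Srivastava \cite{GS}. For complex Hecke eigenforms on $X_N$, the sup-norm bound of Khayutin, Nelson and Steiner \cite{KNS} gives a support of $\gg N^{1/2-\epsilon}$ points. These results control the $L^2$-mass, which ours do not, but they have no bearing on divisibility. The vanishing and the parity of the values in Corollary \ref{Elliptic} were studied by Kazalicki and Kohen \cite{KaKo}. We know of no earlier lower bound of the right order of magnitude in positive characteristic.
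\end{remark}

\begin{remark}
The use of Hecke relations to propagate the support of an eigenfunction goes back to Rudnick and Sarnak \cite{RS} and to Bourgain and Lindenstrauss \cite{BoL}. The comparison between the growth of a small subgraph and the spectrum of the ambient graph is due to Kahale \cite{Kah}; its formulation through non-backtracking paths appears in \cite{HMMP}. The proof of Theorem \ref{Explicit} follows the distance bound for expander codes \cite{T,SS}. Our contribution is the local analysis of Section \ref{Local}, which shows that the growth is strictly above the critical rate.
\end{remark}

\begin{remark}
The proof of case (1) applies without change to any connected $(q+1)$-regular Ramanujan graph, with $h(U)$ replaced by $2$. Kamber and Kaufman \cite{KK} constructed Ramanujan graphs with sparse eigenvectors of eigenvalue $0$. We adapt their construction in Section \ref{Examples} to show that both restrictions in Theorem \ref{Main} are needed. These examples live over real quadratic fields. We do not prove that $\delta(N)\gg1$ for all $N$, and this remains open.
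\end{remark}

\subsection{Plan of the Paper}
Section \ref{Prelim} fixes the notation and records the spectral inputs. In Section \ref{Outline} we explain the argument and reduce Theorem \ref{Main} to a local statement and a global one. The local statement is proved in Section \ref{Local}. Section \ref{Examples} contains the counterexamples. Section \ref{Global} proves the global statement, and then Theorems \ref{Explicit} and \ref{All}.

\section{Some Preliminaries}\label{Prelim}

\subsection{Notations and Conventions}
Let $\vO$ be the ring of integers of $F_{\vp}$, with uniformizer $\varpi$ and residue field $\F_q$, $q=p^e$. We identify $B_{\vp}^{\times}$ with $\GL_2(F_{\vp})$ so that $U=KU^{\vp}$ with $K=\GL_2(\vO)$. Reduction modulo $\varpi$ is denoted by a bar.

For each line $L\subset\F_q^2$ choose a generator $v_L$, and a matrix $\alpha_L\in M_2(\vO)$ with $\det\alpha_L\in\varpi\vO^{\times}$ whose reduction has image $L$. The $\alpha_L$ represent $K\,\mathrm{diag}(\varpi,1)K/K$.

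The Bruhat--Tits tree has vertex set $\GL_2(F_{\vp})/F_{\vp}^{\times}K$ and origin $o$. Once a representative $\gamma$ of a vertex $\gamma o$ is chosen, we call $\gamma\alpha_Lo$ its neighbour in the direction $L$. The reduction of the adjugate of $\alpha_L$ has image $\ker\bar\alpha_L$. Hence
\begin{equation}\label{Reverse}
\text{seen from the representative $\gamma\alpha_L$, the vertex $\gamma o$ lies in the direction $\ker\bar\alpha_L$.}
\end{equation}
Subsets of $X_U$ are identified with their preimages in $B_f^{\times}$. Inner products are taken with respect to $\mu$.

\subsection{Weights and the Hecke Operator}\label{Weights}
A weight is an $E$-vector space $V$ with an action of the monoid $M_2(\vO)\cap\GL_2(F_{\vp})$. We use two kinds. The \emph{trivial weight} is $V=E$ with the trivial action, for any field $E$. If $E$ contains $\F_q$, the \emph{Serre weights} are
$$V=\bigotimes_{i=0}^{e-1}(\Sym^{k_i}E^2)^{(i)}\otimes{\det}^b,\qquad 0\leq k_i\leq p-1.$$
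Here $\alpha$ acts on the $i$-th factor through the matrix $\bar\alpha^{(i)}$ obtained by raising the entries of $\bar\alpha$ to the power $p^i$. It acts on the last factor through the $b$-th power of the reduction of the unit part of $\det\alpha$. Restricted to $K$, these are all the irreducible representations of $\GL_2(\F_q)$ over $E$.

A \emph{form} of level $U$ and weight $V$ is a function $f:B^{\times}\backslash B_f^{\times}\to V$ such that, for some character $\omega:\A_f^{\times}\to E^{\times}$,
$$f(gzu)=\omega(z)\,u_{\vp}^{-1}f(g),\qquad z\in\A_f^{\times},\ u\in U.$$
Its support is a subset of $X_U$. The Hecke operator is
\begin{equation}\label{Hecke}
T_{\vp}f(g)=\sum_L\alpha_L f(g\alpha_L).
\end{equation}
For a Serre weight this is the operator of Barthel and Livn\'e \cite{BaL}.

\begin{lemma}\label{Model}
Let $V$ be a Serre weight and $k=\sum_ik_ip^i$. There are an injective linear map $P\mapsto P[\,\cdot\,]$ from $V$ to the binary forms of degree $k$ over $E$, and vectors $v^k\in V$ for $v\in\F_q^2$, such that:
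\begin{itemize}
\item[(a)] $v^k[w]=\det(v,w)^k$;
\item[(b)] for $u\in K$, $(uP)[\bar uw]$ is a non-zero multiple of $P[w]$;
\item[(c)] if $M=\ker\bar\alpha_L$, then $\alpha_LP=c\,P[v_M]\,v_L^k$, where $c\in E^{\times}$ does not depend on $P$. If $q=p$ and $V=\Sym^{p-1}E^2$, then $c=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $v^k=\bigotimes_i(v^{(i)})^{k_i}$. For $P=\bigotimes_i\prod_jx_{ij}$ with $x_{ij}\in E^2$, put $P[w]=\prod_{i,j}\det(x_{ij},w^{(i)})$, and extend by linearity. The standard basis of $V$ is sent, up to signs, to monomials in the coordinates of $w$. These are distinct by the uniqueness of expansions in base $p$, so the map is injective. Properties (a) and (b) follow from the definition. For (c), note that $\bar\alpha_Lx=c_0\det(x,v_M)v_L$ for some $c_0\in\F_q^{\times}$. Thus $c$ is $c_0^k$ times the contribution of $\det^b$.
\end{proof}

\begin{lemma}\label{Rotate}
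If $\dim V\neq1,q$, then the embedding $\F_q\subset E$ can be chosen so that $m=q-k$ does not divide $q$. In particular $m\geq2$.
\end{lemma}

\begin{proof}
We have $m=p^j$ exactly when $(k_0,\dots,k_{e-1})$ consists of $j$ zeros followed by $e-j$ entries equal to $p-1$. The cases $j=0$ and $j=e$ are excluded by the hypothesis. Composing the embedding with Frobenius shifts the sequence $(k_i)$ cyclically. If $0<j<e$, the shifted sequence is no longer of this shape.
\end{proof}

\subsection{Spectral Decomposition}\label{Spectral}
For $\varphi:X_U\to\C$ and $n\geq0$, let
$$A_n\varphi(g)=\sum_{\mathrm{dist}(o,\gamma o)=n}\varphi(g\gamma).$$
These operators are self-adjoint. For $n\geq1$ the sum has $(q+1)q^{n-1}$ terms.

The space $L^2(X_U)$ contains exactly $h(U)$ functions of the form $\chi\circ\Nrd$ with $\chi$ a character. They take the values $\pm1$, and they are orthonormal eigenvectors of all the $A_n$. Let $L_0^2(X_U)$ be their orthogonal complement. By \cite{JL}, the Hecke eigenvalues on $L^2_0(X_U)$ are those of Hilbert cusp forms of parallel weight two and trivial central character. The Ramanujan conjecture holds for such forms at every finite place \cite{Bl}. So each eigenvalue of $A_1$ on $L_0^2(X_U)$ has the shape $2\sqrt q\cos\vartheta$ with $\vartheta$ real. The corresponding eigenvalue of $A_n$ is
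$$q^{n/2}\,\frac{\sin(n+1)\vartheta-q^{-1}\sin(n-1)\vartheta}{\sin\vartheta},$$
whence
\begin{equation}\label{Ramanujan}
\lVert A_n\rVert_{L_0^2(X_U)}\leq2nq^{n/2},\qquad n\geq1.
\end{equation}

\subsection{Symmetric Squares}
This subsection is used only for Theorem \ref{All}. Let $\mathcal F(X)$ be the set of newforms of weight two, trivial character and prime level at most $X$. For $\phi\in\mathcal F(X)$, let $\sqrt n\,\lambda_{\phi}(n)$ be its $n$-th Hecke eigenvalue. At a prime $r$ different from the level,
$$\lambda_{\Sym^2\phi}(r)=\lambda_{\phi}(r^2)=\lambda_{\phi}(r)^2-1\in[-1,3].$$
No form in $\mathcal F(X)$ is a non-trivial twist of itself or of another. Their symmetric squares are therefore distinct cuspidal representations of $\GL_3$, tempered, with the same infinite component and with conductor at most $X^2$. The large sieve of Duke and Kowalski applies to this family.

\begin{theorem}[\cite{DK}]\label{LargeSieve}
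There is an absolute constant $\beta>0$ such that, for all complex numbers $a_n$,
$$\sum_{\phi\in\mathcal F(X)}\Big|\sum_{n\leq X^{\beta}}a_n\lambda_{\Sym^2\phi}(n)\Big|^2\ll_{\epsilon}X^{\beta+\epsilon}\sum_{n\leq X^{\beta}}|a_n|^2.$$
\end{theorem}

If $\phi$ has level $N$ and $L(s,\Sym^2\phi)$ satisfies the Riemann hypothesis, then Theorem 5.15 of \cite{IK} and partial summation give
\begin{equation}\label{GRH}
\sum_{\substack{R<r\leq2R\\ r\text{ prime}}}\lambda_{\phi}(r^2)\ll\sqrt R\,\log(NR).
\end{equation}

\section{Outline of the Proof}\label{Outline}

The form $f$ has no useful spectral expansion, but the indicator function of its support has one over $\C$. Put
$$S=\supp f,\qquad W=\supp(1_S+A_11_S),\qquad Z=\supp(T_{\vp}f-\lambda f).$$
Thus $W$ consists of $S$ and its neighbours, and $\mu(W)\leq(q+2)\mu(S)$.

If $S$ is sparse, then by \eqref{Ramanujan} a sphere of radius $n$ around a point of $S$ contains on average not much more than $q^{n/2}$ points of $W$. The eigenvalue equation pushes in the other direction. In the trivial weight, a vertex outside $S$ cannot have exactly one neighbour in $S$. A path can therefore be continued in $q$ ways at least at every second step, which gives about $q^{n/2}$ points on the sphere. The two counts balance exactly, and the whole problem is to gain an exponential factor in the second. This is the content of the next proposition.

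\begin{proposition}\label{Growth}
There is $\rho=\rho(q)>\sqrt q$ with the following property. Assume (1) or (2) of Theorem \ref{Main}. Let $n\geq1$ be odd and let $g\in S$ be such that $g\gamma\notin Z$ whenever $\mathrm{dist}(o,\gamma o)\leq n$. Then
$$A_n1_W(g)\geq\rho^{\,n-1}.$$
\end{proposition}

In case (1) the gain arises because $S$ has no isolated vertex. In case (2) it comes from an uncertainty inequality on the projective line over $\F_q$, in which equality is ruled out by Lemma \ref{Rotate}. The global input is

\begin{lemma}\label{Mixing}
For all subsets $S,W\subset X_U$ and all $n\geq1$,
$$\langle A_n1_W,1_S\rangle\leq2h(U)q^n\mu(S)\mu(W)+2nq^{n/2}\sqrt{\mu(S)\mu(W)}.$$
\end{lemma}

Let us deduce Theorem \ref{Main}. Since $\rho>\sqrt q$, there is an odd $n=n(q)$ with
$$\rho^{\,n-1}\geq8nq^{n/2}\sqrt{q+2}.$$
Put $c(q)=1/(6q^n)$, and suppose that $\mu(Z)\leq c(q)\mu(S)$. The set of $g$ with $g\gamma\in Z$ for some $\gamma o$ within distance $n$ of $o$ has measure at most
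$$\sum_{j=0}^n\int A_j1_Z\,d\mu\leq3q^n\mu(Z)\leq\tfrac12\mu(S).$$
So Proposition \ref{Growth} applies to at least half of $S$. Inserting this in Lemma \ref{Mixing} and dividing by $\mu(S)$, we find
$$\tfrac12\rho^{\,n-1}\leq2h(U)q^n(q+2)\mu(S)+2nq^{n/2}\sqrt{q+2}.$$
By the choice of $n$,
$$h(U)\mu(S)\geq\frac{n}{q^{n/2}\sqrt{q+2}}\geq c(q),$$
as required.

\section{Local Estimation}\label{Local}

We prove Proposition \ref{Growth}. Fix $g\in S$ as in its statement, and say that a vertex $\gamma o$ lies in $S$, or in $W$, when $g\gamma$ does. At each vertex within distance $n$ of $o$ we have
\begin{equation}\label{Relation}
\lambda f(g\gamma)=\sum_L\alpha_Lf(g\gamma\alpha_L).
\end{equation}
All paths below start at $o$, do not backtrack, and have length at most $n$. Distinct paths end at distinct vertices, so it is enough to count paths of length $n$ which end in $W$.

\subsection{The Trivial Weight}
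Since $\lambda\neq0$, the relation \eqref{Relation} has two consequences:
\begin{itemize}
\item[(i)] a vertex outside $S$ does not have exactly one neighbour in $S$;
\item[(ii)] a vertex in $S$ has at least one neighbour in $S$.
\end{itemize}
The polynomial $t^3-(q-1)t-q$ is negative at $\sqrt q$ and positive at $q$. Let $\rho_1\in(\sqrt q,q)$ be a root. We consider only paths in which every edge has an endpoint in $S$, and give an oriented edge $x\to y$ the mass
$$\begin{cases}1&\text{if }x\notin S,\ y\in S,\\ q/\rho_1^2&\text{if }x\in S,\ y\in S,\\ 1/\rho_1&\text{if }x\in S,\ y\notin S.\end{cases}$$
All three numbers lie in $[1/\rho_1,1]$. We claim that the continuations of an edge have total mass at least $\rho_1$ times its own.

\textbf{Case 1:} $x\notin S$, $y\in S$. There are $q$ continuations, and by (ii) one of them ends in $S$. Their total mass is at least $(q-1)/\rho_1+q/\rho_1^2=\rho_1$.

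\textbf{Case 2:} $x\in S$, $y\in S$. There are $q$ continuations, of total mass at least $q/\rho_1$.

\textbf{Case 3:} $x\in S$, $y\notin S$. By (i) there is a continuation ending in $S$, and it has mass $1$.

This proves the claim. The computation of Case 1 also shows that the edges leaving $o$ have total mass at least $\rho_1$. By induction, the last edges of our paths of length $n$ have total mass at least $\rho_1^n$. Each has mass at most $1$ and ends in $W$. Hence $A_n1_W(g)\geq\rho_1^n$.

\subsection{Serre Weights}\label{SerreLocal}
We choose the embedding as in Lemma \ref{Rotate}, so that $m=q-k$ does not divide $q$.

\begin{definition}
The oriented edge leaving $\gamma o$ in the direction $L$ is \emph{active} if $f(g\gamma)[v_L]\neq0$. Let $H$ be the subgraph of the tree formed by the edges which are active in at least one orientation, and let $d(x)$ be the degree of a vertex $x$ in $H$.
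\end{definition}

By Lemma \ref{Model}(b) this does not depend on the representative $\gamma$. An active edge starts in $S$, so both ends of an edge of $H$ lie in $W$. A non-zero binary form of degree $k$ vanishes on at most $k$ lines. Therefore
\begin{equation}\label{Out}
\text{at least $q+1-k=m+1$ active edges leave each vertex of $S$.}
\end{equation}
By \eqref{Reverse} and Lemma \ref{Model}(c), the relation \eqref{Relation} at $y=\gamma o$ reads
\begin{equation}\label{In}
\lambda f(g\gamma)=\sum_{L\in I}c_Lv_L^k,\qquad c_L\in E^{\times},
\end{equation}
where $I$ is the set of directions from which an active edge arrives at $y$.

\begin{lemma}\label{Uncertainty}
If \eqref{In} holds at $y$ and $I\neq\emptyset$, then $m(d(y)-1)\geq q+1$.
\end{lemma}

\begin{proof}
Let $M$ be one of the $q+1-d(y)$ directions at $y$ which do not belong to $H$. Then $M\notin I$ and $f(g\gamma)[v_M]=0$. Evaluating \eqref{In} at $v_M$ gives
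$$\sum_{L\in I}c_L\det(v_L,v_M)^k=0.$$
Each determinant lies in $\F_q^{\times}$, so its $k$-th power equals its $(1-m)$-th power. Clearing denominators, we see that $v_M$ is a zero of the binary form
$$D(w)=\sum_{L\in I}c_L\prod_{L'\in I\setminus\{L\}}\det(v_{L'},w)^{m-1},$$
which has degree $(m-1)(|I|-1)$. As $m\geq2$, exactly one term survives at $w=v_L$ for $L\in I$. Thus $D\neq0$, and
$$q+1-d(y)\leq(m-1)(|I|-1)\leq(m-1)(d(y)-1).$$
This says that $m(d(y)-1)\geq q$. Equality is impossible because $m\nmid q$.
\end{proof}

Applying \eqref{Out} to the origin of an active edge and Lemma \ref{Uncertainty} to its end, we obtain

\begin{corollary}\label{Edge}
Every edge $\{x,y\}$ of $H$ within distance $n$ of $o$ satisfies $(d(x)-1)(d(y)-1)\geq q+1$.
\end{corollary}

Consider a path in $H$ of length between $1$ and $n-2$, ending at $x$. Corollary \ref{Edge}, applied to its last edge, gives $d(x)\geq2$. The path has $d(x)-1$ extensions to a vertex $y$, and each of these has $d(y)-1\geq(q+1)/(d(x)-1)$ further extensions. So the path can be extended by two steps in at least $q+1$ ways. By \eqref{Out} there is a path of length $1$. Since $n$ is odd, we conclude that
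$$A_n1_W(g)\geq(q+1)^{(n-1)/2}.$$
Proposition \ref{Growth} follows, with $\rho=\min(\rho_1,\sqrt{q+1})$.

\section{Some Localized Eigenforms}\label{Examples}

The following examples are obtained from the closed orbit construction of Kamber and Kaufman \cite{KK}.

\begin{proposition}
Let $B_0$ be a definite quaternion algebra over $\Q$ split at $p$. Let $F=\Q(\sqrt p)$, $B=B_0\otimes F$, and let $\vp$ be the prime above $p$. There is a sequence of levels $U_N$, maximal at $\vp$ and with $h(U_N)$ constant, with the following property. Over any field $E$ there are non-zero forms $f_N$ of trivial weight such that $T_{\vp}f_N=0$ and $\mu(\supp f_N)\to0$. If $E$ has characteristic $p$, there are also such forms of weight $\Sym^{p-1}$.
\end{proposition}

\subsection{The Trivial Weight}
Let $G$ be the algebraic group $B_0^{\times}/\mathbb G_m$, and let $\tau$ be the non-trivial automorphism of $F$. We identify a level with its image in $G(\A_f)$. Fix a quadratic character $\chi$ of $\Q_+^{\times}\backslash\A_{\Q,f}^{\times}$ whose component at $p$ is unramified and non-trivial. Choose a $\tau$-stable level $U=KU^{\vp}$ with $U^{\vp}$ so small that
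$$G(F)\cap gUg^{-1}=\{1\}\quad\text{for all }g\in G(\A_f),$$
and that $\chi\circ\Nrd$ is trivial on $U\cap G(\A_{\Q,f})$. For a large prime $N$, let $U_N\subset U$ be the subgroup of elements which are upper triangular modulo $N$, with respect to a splitting of $B_0$ over $\Q_N$. It is $\tau$-stable, and $h(U_N)=h(U)$. Put
$$Y_N=G(\Q)\backslash G(\A_{\Q,f})/(U_N\cap G(\A_{\Q,f})).$$
The measures on $Y_N$ and $X_{U_N}$ are uniform, and $|Y_N|\ll N$ while $|X_{U_N}|\geq N^2$.

The natural map $Y_N\to X_{U_N}$ is injective. Indeed, let $y'=\gamma yu$ with $y,y'\in G(\A_{\Q,f})$, $\gamma\in G(F)$ and $u\in U_N$. Applying $\tau$, we get
$$\gamma^{-1}\tau(\gamma)=yu\tau(u)^{-1}y^{-1}\in G(F)\cap yUy^{-1}=\{1\},$$
so $\gamma$ and $u$ are fixed by $\tau$.

Define $f_N:X_{U_N}\to\{0,\pm1\}$ to be $\chi\circ\Nrd$ on $Y_N$ and $0$ elsewhere. Its support has measure $O(1/N)$. It remains to show that $A_1f_N=0$. Put
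$$a=\begin{pmatrix}\sqrt p&0\\0&1\end{pmatrix},\qquad\eta=\begin{pmatrix}0&p\\1&0\end{pmatrix}.$$
The residue field of $\vp$ is $\F_p$, so $\GL_2(\Z_p)$ permutes transitively the $p+1$ neighbours of $o$, among which is $ao$. Hence for any $\varphi:X_{U_N}\to\C$,
$$\langle A_1\varphi,f_N\rangle=(p+1)\mu(Y_N)\int_{G(\Q)\backslash G(\A_{\Q,f})}\varphi(ya)\,\chi(\Nrd y)\,dy.$$
The element $\eta\in G(\Q_p)$ fixes $ao$, and $\chi(\Nrd\eta)=-1$. The substitution $y\mapsto y\eta$ shows that the integral vanishes. So $A_1f_N=0$ over $\Z$, and thus over every field.

\subsection{The Steinberg Weight}
Let $E$ have characteristic $p$, and write $f=f_N$. The function
$$f'(g)=\sum_Lf(g\alpha_L)v_L^{p-1}$$
is a form of weight $\Sym^{p-1}$, and $\mu(\supp f')\leq(p+1)\mu(\supp f)$. Since $T_{\vp}f=0$,
$$f'(g)[v_M]=\sum_{L\neq M}f(g\alpha_L)=-f(g\alpha_M).$$
In particular $f'\neq0$. By \eqref{Reverse} and Lemma \ref{Model}(c),
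$$T_{\vp}f'(g)=-f(g)\sum_Lv_L^{p-1}.$$
The binary form attached to $\sum_Lv_L^{p-1}$ has degree $p-1$ and takes the value $p=0$ at each of the $p+1$ vectors $v_M$. It is therefore zero, and $T_{\vp}f'=0$. This proves the proposition.

\section{Global Estimation}\label{Global}

\subsection{Proof of Lemma \ref{Mixing}}
We decompose $1_S$ and $1_W$ as in Section \ref{Spectral}. Each of the $h(U)$ functions $\chi\circ\Nrd$ contributes at most $(q+1)q^{n-1}\mu(S)\mu(W)$ in absolute value. By \eqref{Ramanujan} and Cauchy--Schwarz, the space $L_0^2(X_U)$ contributes at most $2nq^{n/2}\sqrt{\mu(S)\mu(W)}$. This proves the lemma, and completes the proof of Theorem \ref{Main}.

\subsection{Proof of Theorem \ref{Explicit}}
Write $\delta=\mu(S)$, $t=(p+1)\delta$ and $\psi=A_11_S$. Since $h(U)=1$, the bound \eqref{Ramanujan} gives
\begin{equation}\label{Variance}
\int\psi\,d\mu=t,\qquad\int(\psi-t)^2d\mu\leq4p\delta,\qquad\int_S\psi\,d\mu\leq(t+2\sqrt p)\delta.
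\end{equation}
For any $g\in B_f^{\times}$, define active edges in the tree as in Section \ref{SerreLocal}. Let $d^+(g)$ and $d^-(g)$ be the numbers of active edges leaving and entering $o$. These are functions on $X_U$, and $d^-\leq\psi$.

The group $\GL_2(\Q_p)$ acts transitively on oriented edges and preserves the Haar measure. So the measure of the set of $g$ for which a given oriented edge is active does not depend on the edge. With \eqref{Out} this yields
$$\int d^-\,d\mu=\int d^+\,d\mu\geq(p+1-k)\delta.$$
As $k<p$, the binomial coefficients $\binom kj$ are non-zero in $E$, and any $k+1$ of the vectors $v_L^k$ are linearly independent by Vandermonde's determinant. Hence \eqref{In} shows that outside $S$ we have either $d^-=0$ or $d^-\geq k+2$. Using the last bound in \eqref{Variance}, we obtain
\begin{equation}\label{Tanner}
(p+1-k)\delta\leq(t+2\sqrt p)\delta+J,\qquad J=\int_{\psi\geq k+2}\psi\,d\mu.
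\end{equation}
We bound $J$ in two ways.

Suppose first that $t<\min(k+2,p+1-k)-3p^{2/3}$. The function $x/(x-t)^2$ decreases for $x>t$, and $k+2\leq p$. So
$$J\leq\frac{k+2}{(k+2-t)^2}\cdot4p\delta\leq\frac49p^{2/3}\delta.$$
Then \eqref{Tanner} gives $3p^{2/3}<2\sqrt p+\frac49p^{2/3}$, which is false. This proves the first bound of the theorem.

Next, $\psi$ takes non-negative integer values, so that
$$(k+1)J\leq\int\psi(\psi-1)\,d\mu\leq t^2+4p\delta-t=\big((p+1)^2\delta+3p-1\big)\delta.$$
Inserting this in \eqref{Tanner} and solving for $\delta$ gives the second bound.

\subsection{Proof of Theorem \ref{All}}
When the eigenvalue is zero, a single prime gives only the critical rate of growth. We show that this rate cannot be attained at many primes at once, unless some complex eigenform has very unusual eigenvalues. Let $\mathcal P$ be the set of primes in $(R,2R]$, and let $P=|\mathcal P|$.

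\begin{lemma}\label{Amplify}
Let $R\geq100$ and let $N>2R$ be a prime with $\delta(N)\leq1/(10R)$. Then there is a newform $\phi$ of weight two and level $N$ such that
\begin{equation}\label{Large}
\sum_{r\in\mathcal P}\lambda_{\phi}(r^2)\geq P/2.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the support of an eigenform with $\mu(S)=\delta=\delta(N)$. The space $L_0^2(X_N)$ has an orthonormal basis of Hecke eigenvectors, indexed by the newforms $\phi$ of level $N$. Let $c_{\phi}$ be the coefficients of $1_S$ in this basis, so that $\sum|c_{\phi}|^2\leq\delta$.

Take $r\in\mathcal P$ and consider the tree at $r$. Property (i) of Section \ref{Local} holds for every eigenvalue. So each of the $r+1$ neighbours of a vertex of $S$ either lies in $S$ or has a second neighbour in $S$. This means that $(A_1+A_2)1_S\geq r+1$ on $S$. The eigenvalue of $A_1+A_2$ is $(r+1)^2$ on constants, and $\sqrt r\lambda_{\phi}(r)+r\lambda_{\phi}(r^2)-1$ on the vector indexed by $\phi$. Therefore
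$$(r+1)\delta\leq(r+1)^2\delta^2+2\sqrt r\,\delta+r\sum_{\phi}|c_{\phi}|^2\lambda_{\phi}(r^2),$$
and
$$\sum_{\phi}|c_{\phi}|^2\lambda_{\phi}(r^2)\geq\big(1-(r+3)\delta-2r^{-1/2}\big)\delta\geq\delta/2.$$
Summing over $r\in\mathcal P$ gives the lemma.
\end{proof}

For $R=(\log N)^{2+\epsilon}$ and $N$ large, \eqref{Large} contradicts \eqref{GRH}. This proves the conditional part of Theorem \ref{All}. For the unconditional part we use Linnik's argument, as in \cite{DK}. The passage from primes to products of primes is provided by

\begin{lemma}\label{Newton}
Let $x_1,\dots,x_P\in[-3,3]$ have sum at least $P/2$, and let $\sigma_j$ be their $j$-th elementary symmetric function. Then $\sigma_j\geq(P/4)^j/j!$ for $j\leq P/156$.
\end{lemma}

\begin{proof}
We show by induction that $j\sigma_j\geq P\sigma_{j-1}/4>0$. Let $s_i$ be the $i$-th power sum, so that $s_1\geq P/2$ and $|s_i|\leq3^iP$. By the induction hypothesis, $0<\sigma_{j-i}\leq(4j/P)^{i-1}\sigma_{j-1}$ for $1\leq i\leq j$. Since $12j/P\leq1/13$, Newton's identity gives
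\[
j\sigma_j=\sum_{i=1}^j(-1)^{i-1}\sigma_{j-i}s_i\geq P\sigma_{j-1}\Big(\frac12-3\sum_{i\geq1}(12j/P)^i\Big)\geq\frac P4\sigma_{j-1}.\qedhere
\]
\end{proof}

Let $X$ be large in terms of $A$, and take
$$R=\frac{(\log X)^A}{10},\qquad j=\left\lfloor\frac{\beta\log X}{\log2R}\right\rfloor.$$
Then $P\asymp R/\log R$, and $j\leq P/156$ because $A\geq2$. Let $\mathcal N$ be the number of primes $2R<N\leq X$ with $\delta(N)\leq(\log X)^{-A}$. Let $a_n$ be the indicator function of the products of $j$ distinct primes of $\mathcal P$. There are at most $P^j/j!$ such products, and none exceeds $X^{\beta}$. By Lemmas \ref{Amplify} and \ref{Newton}, each prime counted by $\mathcal N$ is the level of a form $\phi\in\mathcal F(X)$ with
$$\sum_na_n\lambda_{\Sym^2\phi}(n)\geq\frac{(P/4)^j}{j!}.$$
Theorem \ref{LargeSieve} and the inequality $X^{\beta}\leq(2R)^{j+1}$ now give
$$\mathcal N\ll_{\epsilon}X^{\beta+\epsilon}j!\Big(\frac{16}P\Big)^j\leq2RX^{\epsilon}\Big(\frac{32jR}{P}\Big)^j.$$
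Here $32jR/P\ll\log X$ and $j\sim\beta\log X/(A\log\log X)$, so the last factor is at most $X^{\beta/A+o(1)}$. The primes $N\leq2R$ are negligible. Taking $\epsilon=1/(2A)$, we obtain Theorem \ref{All} with $C=\beta+1$.

\end{document}
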